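# Root-N estimation of the average regression slope in short panels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_t$ be an outcome and $X_t$ a vector of policy variables, recorded for $N$ units over $T$ periods. Each unit has its own intercept and slopes, and $X_t$ may respond to these coefficients and to past outcomes. Chamberlain showed that the average slope is then not identified for fixed $T$. We determine how much is lost. When $X_t$ is a scalar in $[-1,1]$ whose changes have conditional mean square at least $\kappa$, the worst-case width of the identified set is of exact order $(1-\kappa/4)^T$. The minimax mean squared error is of exact order $N^{-1}+(1-\kappa/4)^{2T}$. When $X_t$ is a mean-reverting vector, possibly unbounded and including lagged outcomes, a panel length of order $\log N$ is sufficient for root-$N$ estimation and in general necessary. Existing bias corrections require $T$ to grow like a power of $N$. We also characterize the width of the identified set, up to a factor polynomial in $T$, at populations where the regressors happen to be exogenous. Our estimators apply a linear correction repeatedly, moving backwards in time; the one for general regressors then applies the doubly robust score of Graham and Pinto (2018).

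**JEL Codes:** C14, C23, C33

**Keywords:** Correlated Random Coefficients, Sequential Exogeneity, Dynamic Panel Data, Partial Identification, Double Robustness

---

Let $Y_{it}$ be the outcome of unit $i$ in period $t$ and $X_{it}$ a $K\times1$ vector of policy variables, related by

$$Y_{it}=A_i+X_{it}'B_i+U_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T. \tag{1}$$

We wish to learn the average slope $\beta_0=\mathbb E[B_i]$. For instance, $Y_{it}$ could be a patient's blood pressure and $X_{it}$ the dose of a drug, which a physician revises after each reading. Alternatively, $Y_{it}$ could be log earnings and $X_{it}$ its own lag, so that $\beta_0$ measures average persistence. In both cases there is *feedback*: today's error affects tomorrow's regressor.

Without feedback the problem is well understood (Chamberlain, 1992; Arellano and Bonhomme, 2012; Graham and Powell, 2012). With feedback, researchers usually average unit-by-unit least squares fits, following Pesaran and Smith (1995). This mean group estimator has a bias of order $1/T$, so root-$N$ inference needs $N/T^2\to0$ (Hsiao, Pesaran and Tahmiscioglu, 1999). Analytical and jackknife corrections reduce the bias to a higher, but fixed, power of $1/T$ under stationarity and mixing conditions (Fernández-Val and Lee, 2013; Dhaene and Jochmans, 2015; Okui and Yanagi, 2019). They still need $T$ to grow like a power of $N$.

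No correction can remove the bias entirely. In a paper first circulated in 1993, Chamberlain (2022) showed that $\beta_0$ is not point identified in short panels. Lee (2025) characterizes the identified set and computes bounds, and Bonhomme (2025) surveys the area. For *discrete* regressors, Chernozhukov, Fernández-Val, Hahn and Newey (2013) give bounds that can shrink exponentially in $T$. Their construction waits for the regressor to take specified values, so it does not apply to a continuous dose or a lagged outcome. For such regressors two questions have, to our knowledge, remained open. How wide is the identified set as a function of $T$? How long must the panel be for root-$N$ inference?

This paper answers both. For a bounded scalar regressor we find the exact worst-case width, up to a factor of $8/3$, and the exact threshold for $T$. For vector and unbounded regressors we show that the width decays exponentially and, in general, no faster. Neither result restricts the form of the feedback or requires stationarity.

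The doubly robust step of our Algorithm 2 comes from Graham and Pinto (2018). Working with a cross section and observed controls $W$, they estimate an average of conditional regression slopes with the score

$$b(W)+v(W)^{-1}\big(X-e(W)\big)\big(Y-a(W)-X'b(W)\big), \tag{2}$$

where $e(W)$ and $v(W)$ are the conditional mean and variance of $X$. The bias of (2) is the product of an error in the instrument and an error in the regression coefficients. In our setting $W$ is a latent type, and both ingredients must come from one short time series. The product structure survives feedback if the instrument is built from the *past* and the coefficients from the *future*. Our backward recursions have a similar structure at each step, and the errors multiply.

The closest work outside panel data is Deshpande, Mackey, Syrgkanis and Taddy (2018); see also Khamaru et al. (2021). To debias a single adaptively collected regression, they build weights that use only past data and show that the remaining imbalance decays geometrically. The recursion in step 1 of our Algorithm 2 is theirs in substance. It is the method of Kaczmarz (1937) run in reverse order, an ordering also exploited by Kowshik et al. (2021), and we average its iterates as in Polyak and Juditsky (1992). What we add is (i) a characterization of the identified set, with lower bounds that apply to all estimators, (ii) a different recursion that attains the exact minimax rate, and (iii) an estimator that combines exponentially small bias with the first-order variance of (2).

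Other routes to small bias use additional structure. Examples are restrictions on the autoregressive process (Pesaran and Yang, 2024), a conditional likelihood (Bonhomme, Jochmans and Weidner, 2024), and a logit model with strictly exogenous regressors (Davezies, D'Haultfœuille and Laage, 2021).

Section 1 sets out the model. Section 2 bounds the identified set. Section 3 presents the estimators and the minimax rate, and Section 4 works through special cases. Longer proofs are in Appendix A.

## 1. Random coefficient model with feedback

We drop the unit subscript where possible. Write $Z_t=(1,X_t')'$, $b=(A,B')'$ and $X^t=(X_1,\dots,X_t)$. Let $W$ be an unobserved, time-invariant type that includes $b$, and let $\mathcal F_t=\sigma(W,X^t,Y^{t-1})$. Unmarked norms are Euclidean or Frobenius. The positive constants $c$ and $C$ may change between lines. They depend only on $K$ and the constants in the assumptions in force, never on $N$ or $T$.

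**Assumption 1 (Sequential Exogeneity).** Units are independent and identically distributed, and $Y_t=Z_t'b+U_t$. The variables $X_t$ and $U_t$ are integrable, $\|b\|_\infty\le\bar b$, and $\mathbb E[U_t\mid\mathcal F_t]=0$ for every $t$.

The distribution of $X_t$ given the type and the past is left free. It may differ across units and over time.

### Identification with a known generalized propensity score

Suppose for a moment that we knew the mean $e_t$ and the nonsingular variance $v_t$ of $X_t$ given $(W,X^{t-1},Y^{t-1})$. Then $\beta_0=\mathbb E[v_t^{-1}(X_t-e_t)Y_t]$, as in Wooldridge (2004) and Graham and Pinto (2018). This route is closed for two reasons. The moments depend on the unobserved type, and $v_t$ is singular when $X_t$ contains a lagged outcome.

### Double robustness under feedback

We call an instrument or weight for period $t$ *predictable* if it is a function of $X^t$.

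**Lemma 1 (Product of Errors).** Let $H_1,\dots,H_s$ be predictable $(1+K)\times1$ instruments and let $\tilde b$ be any preliminary estimate of $b$. Define

$$\hat b=\tilde b+\sum_{t\le s}H_t(Y_t-Z_t'\tilde b),\qquad D=I-\sum_{t\le s}H_tZ_t'.$$

Under Assumption 1,

$$\hat b-b=D(\tilde b-b)+\sum_{t\le s}H_tU_t. \tag{3}$$

If these terms and $\tilde b$ are integrable, then $\mathbb E[\hat b-b]=\mathbb E\big[D\,\mathbb E[\tilde b-b\mid\mathcal F_s]\big]$.

*Proof.* Substituting $Y_t=Z_t'b+U_t$ gives (3). The second claim follows because $H_t$ is $\mathcal F_t$-measurable and $D$ is $\mathcal F_s$-measurable. ∎

Let $\Sigma$ be the second moment matrix of $(1,X')'$ when $X$ has mean $e$ and variance $v$. The slope rows of $\Sigma^{-1}Z_t$ equal $v^{-1}(X_t-e)$, so (2) is the case $H_t=\Sigma^{-1}Z_t$ of the lemma.

The lemma also shows which data to use for $\tilde b$. An estimate computed from earlier periods keeps its full error after we condition on $\mathcal F_s$. One computed from later periods can be nearly unbiased given $\mathcal F_s$. It can also be of the same form as $\hat b$, in which case every repetition multiplies the bias by another factor $D$.

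## 2. Identification bound

Fix one slope and write it as $\iota'b$, with $\iota$ a coordinate vector. Given a population $P$, the identified set $\mathcal I(P)$ collects the values of $\mathbb E[\iota'b]$ across all populations that satisfy Assumption 1 and share with $P$ the distribution of $(X^T,Y^T)$. By iterated expectations we may take $W=b$ in this definition.

**Definition 1 (Imbalance).** The imbalance of the regressor process is

$$\delta_T=\inf_w\ \mathbb E\Big\|\iota-\sum_{t=1}^Tw_t(X^t)Z_t\Big\|_1,$$

where the infimum is over bounded, predictable, scalar weights.

The imbalance depends only on the distribution of the regressors. If the weights could use all of $X^T$, it would be zero whenever the design has full rank. The first theorem shows that it governs the width of the identified set.

**Theorem 1 (Identification Bound).** Let $P$ satisfy Assumption 1.

(i) $\operatorname{diam}\mathcal I(P)\le2\bar b\,\delta_T$.

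(ii) Suppose that under $P$:

- $\|Z_t\|\le\bar z$ for all $t$;
- the $U_t$ are i.i.d. and independent of $(b,X^T)$, with a continuously differentiable density $f$ satisfying $|f'|\le C_1f$;
- given $X^T$, the vector $b$ has a density of at least $c_1>0$ on a fixed closed ball $\mathcal B$.

Then

$$\operatorname{diam}\mathcal I(P)\ge\frac{c\,\delta_T}{T\bar z},$$

where $c$ depends only on $K$, $C_1$, $c_1$ and $\mathcal B$.

*Proof.* See Appendix A. ∎

Part (ii) covers logistic and Student $t$ errors. It allows any distribution of bounded regressors, whether discrete or continuous, stationary or not. The regressors in part (ii) are in fact strictly exogenous, so the theorem measures the cost of not assuming this. At such populations the average slope is point identified if and only if $\delta_T=0$.

The next result gives a lower bound when the population itself exhibits feedback.

**Proposition 1 (Failure of Identification).** Let $P$ satisfy Assumption 1. Suppose that the distribution of $(b,X_1,U_1,\dots,X_T,U_T)$ is at least $c_1^T$ times Lebesgue measure on $\mathcal B\times(\mathcal X\times[-u_0,u_0])^T$, for fixed closed balls $\mathcal B$, $\mathcal X$ and constants $c_1,u_0>0$. Then $\operatorname{diam}\mathcal I(P)\ge e^{-CT}$.

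*Proof.* See Appendix A. ∎

The condition holds, for example, if $b$ has a density bounded below on a ball, $X_1$ is normal, and $X_{t+1}=\psi Y_t+\epsilon_{t+1}$, with all shocks i.i.d. normal and independent of $b$. No unit has a constant regressor in this example, so the failure is due to feedback alone.

In both lower bounds, the alternative populations can be given a likelihood ratio against $P$ as close to one as we like, at the cost of a constant factor. They therefore inherit any conditional moment bound that holds at $P$ with some slack.

## 3. Estimation

Throughout, $\bar B=N^{-1}\sum_iB_i$ denotes the infeasible average of the true slopes.

### The mean group estimator

Unit-level least squares corresponds to $H_t=(\sum_rZ_rZ_r')^{-1}Z_t$ in Lemma 1. This choice makes $D=0$. It is not predictable, however, and so $\sum_tH_tU_t$ does not have mean zero under feedback.

Section 2 shows that exact balance and predictability are in general incompatible. Existing corrections keep exact balance and approximate the resulting bias. We keep predictability and drive $D$ towards zero.

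### A minimax estimator

We first treat one bounded regressor, for which the answer is exact. Write $\Delta X_{t+1}=X_{t+1}-X_t$.

**Assumption 2 (Overlap).** $K=1$, $\bar b=1$, $|X_t|\le1$ and $\mathbb E[U_t^2\mid\mathcal F_t]\le1$. For some $\kappa\in(0,4)$ and all $t<T$,

$$\mathbb E[(\Delta X_{t+1})^2\mid\mathcal F_t]\ge\kappa.$$

The last condition holds, in particular, if the conditional variance of $X_{t+1}$ is at least $\kappa$. Let $\mathcal P_\kappa$ be the set of populations satisfying Assumptions 1 and 2, and put $\gamma=1-\kappa/4$.

We apply Lemma 1 to first differences, with the lagged level as instrument in the manner of Anderson and Hsiao (1981). The particular instrument is

$$\theta(x)=-\frac{2x}{3+x^2}.$$

> **Algorithm 1: Minimax Estimation of $\beta_0$**
>
> 1. For each unit set $\hat B_T=0$. For $t=T-1,\dots,1$ compute
> $$\hat B_t=\hat B_{t+1}+\theta(X_t)\big(\Delta Y_{t+1}-\Delta X_{t+1}\hat B_{t+1}\big).$$
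> 2. For a chosen $m\in\{1,\dots,T-1\}$, form $\hat B=m^{-1}\sum_{s=1}^m\hat B_s$.
> 3. Let $\hat\beta$ be the average of $\hat B$ across units.

Define $G_{s,t}=\prod_{r=s}^{t-1}\{1-\theta(X_r)\Delta X_{r+1}\}$, with $G_{s,s}=1$. Unrolling step 1 gives

$$\hat B_s-B=-G_{s,T}B+\sum_{t=s}^{T-1}G_{s,t}\,\theta(X_t)\,(U_{t+1}-U_t). \tag{4}$$

The sum has conditional mean zero given $\mathcal F_s$, so all bias comes from $G_{s,T}$. The instrument $\theta$ is chosen to make this product telescope.

**Lemma 2 (Pathwise Bound).** For every path in $[-1,1]$,

$$0\le G_{s,t}\le\frac43\prod_{r=s}^{t-1}\Big(1-\frac{(\Delta X_{r+1})^2}{4}\Big).$$

*Proof.* For $x,y\in[-1,1]$,

$$1-\theta(x)(y-x)=\frac{3-x^2+2xy}{3+x^2}=\frac{3+y^2}{3+x^2}\Big(1-\frac{(y-x)^2}{3+y^2}\Big).$$

The middle expression is nonnegative. The last bracket therefore lies between $0$ and $1-(y-x)^2/4$. The ratios in front of it telescope to $(3+X_t^2)/(3+X_s^2)\le4/3$. ∎

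Lemma 2 involves no probabilistic condition. Even without overlap, the bias of $\hat B_1$ is at most $\bar b\,\mathbb E[G_{1,T}]$, a quantity that can be estimated from the data.

**Theorem 2 (Minimax Rate).** Fix $\kappa\in(0,4)$ and let $T\ge2$.

(i) The worst-case width of the identified set satisfies

$$\gamma^{T-1}\le\sup_{P\in\mathcal P_\kappa}\operatorname{diam}\mathcal I(P)\le\tfrac83\gamma^{T-1}.$$

(ii) With the infimum taken over all estimators,

$$c\Big(\frac1N+\gamma^{2T}\Big)\le\inf_{\tilde\beta}\sup_{P\in\mathcal P_\kappa}\mathbb E(\tilde\beta-\beta_0)^2\le C\Big(\frac1N+\gamma^{2T}\Big).$$

Algorithm 1 with $m=1$ attains the upper bound.

(iii) Let $N\to\infty$ and $T=T_N$. An estimator with $\sup_{\mathcal P_\kappa}N\,\mathbb E(\tilde\beta-\bar B)^2\to0$ exists if and only if

$$T-\frac{\log N}{2\log(1/\gamma)}\to\infty. \tag{5}$$

Under (5), Algorithm 1 has this property for a suitable $m\to\infty$.

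*Proof.* See Appendix A. ∎

Under (5) the estimator is first-order equivalent to observing every unit's slope. The proof also shows that $\mathbb E(\hat B-B)^2\to0$, so the sample variance of the $\hat B_i$ is consistent for $\mathbb V(B)$. When $\mathbb V(B)>0$, the ordinary confidence interval for a sample mean is therefore asymptotically valid.

The least favorable populations in the proof have a binary regressor and no errors. In the worst case, allowing continuous regressors, noise and arbitrary feedback costs only a constant factor.

### A doubly robust estimator for general regressors

We now allow several regressors and unbounded support.

**Assumption 3 (Overlap and Mean Reversion).** There are an integer $\ell\ge1$, constants $c_0,C_0>0$ and $\varrho\in(0,1)$, and $\mathcal F_t$-measurable variables $S_t\ge\|Z_t\|^2$ such that the following hold at all dates in the sample:

(i) $\mathbb E\big[|a'(X_{t+\ell}-X_t)|\,\big|\,\mathcal F_t\big]\ge c_0$ for every unit vector $a$;

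(ii) $\mathbb E[S_{t+\ell}\mid\mathcal F_t]\le\varrho S_t+C_0$;

(iii) $\mathbb E[S_t^4]\le C_0$ and $\mathbb E[U_t^2\mid\mathcal F_t]\le C_0$.

The conditions on $S_t$ are automatic for bounded regressors. We allow $\ell>1$ because a vector containing several lags of one variable need not move in every direction within a single period.

The estimator splits each unit's history into three windows. The first $n$ periods supply a working model for the generalized propensity score. The last $n$ supply the regression coefficients. The score (2) is evaluated in between.

> **Algorithm 2: Doubly Robust Estimation of $\beta_0$**
>
> Choose an integer $1\le n\le T/3$ and a constant $\lambda_0>0$. Carry out steps 1 to 3 for each unit.
>
> 1. Let $J=\lceil n/\ell\rceil$ and $t_j=T-n+1+(j-1)\ell$. Starting from $\tilde b_{J+1}=0$, compute for $j=J,\dots,1$
> $$\tilde b_j=\tilde b_{j+1}+\frac{Z_{t_j}}{\|Z_{t_j}\|^2}\big(Y_{t_j}-Z_{t_j}'\tilde b_{j+1}\big).$$
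> Let $\tilde b$ be the average of $\tilde b_1,\dots,\tilde b_{\lceil J/2\rceil}$.
> 2. Let $\hat\Sigma$ be $n^{-1}\sum_{t\le n}Z_tZ_t'$, with any eigenvalue below $\lambda_0$ raised to $\lambda_0$.
> 3. Compute
> $$\hat b=\tilde b+\frac1{T-2n}\sum_{t=n+1}^{T-n}\hat\Sigma^{-1}Z_t\,(Y_t-Z_t'\tilde b).$$
> 4. Let $\hat\beta$ be the average across units of the slope elements of $\hat b$.

The working model in step 2 treats the regressors' moments as constant over time. It is not needed for small bias. When it is correct, in the following sense, it determines the variance.

**Assumption 4 (Stable Moments).** There are functions $e$ and $v$ of $W$ such that

$$\Sigma=\begin{pmatrix}1&e'\\e&v+ee'\end{pmatrix}$$

has all eigenvalues at least $\lambda_0$. For every interval of dates $\mathcal T$,

$$\mathbb E\Big\||\mathcal T|^{-1}\sum_{t\in\mathcal T}Z_tZ_t'-\Sigma\Big\|^4\le C_0|\mathcal T|^{-2}.$$

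**Theorem 3 (Large Sample Properties).** Let Assumptions 1 and 3 hold.

(i) We have $\delta_T\le Ce^{-cT}$. Algorithm 2 satisfies $\|\mathbb E[\hat b-b]\|\le Ce^{-cn}$ and $\mathbb E\|\hat b-b\|^2\le C/n$. In particular, with $n=\lfloor T/3\rfloor$,

$$\mathbb E\|\hat\beta-\bar B\|^2\le C\Big(\frac1{NT}+e^{-cT}\Big).$$

(ii) Suppose that Assumption 4 also holds, and that $n/T\to0$, $n/\sqrt T\to\infty$ and $n/\log N\to\infty$. Then

$$\hat\beta-\beta_0=\frac1{NT}\sum_{i=1}^N\sum_{t=1}^T\Big\{B_i-\beta_0+v_i^{-1}(X_{it}-e_i)U_{it}\Big\}+o_p\big((NT)^{-1/2}\big). \tag{6}$$

*Proof.* See Appendix A. ∎

The summand in (6) is the influence function of Graham and Pinto (2018), with the latent type as control and all nuisance functions at their true values. A suitable $n$ exists whenever $T/\log N\to\infty$.

Combining Theorem 1(i), Proposition 1 and Theorem 3(i) gives the general answer to our two questions.

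**Corollary 1 (Required Panel Length).** Under Assumption 3 and the conditions of Proposition 1,

$$e^{-CT}\le\operatorname{diam}\mathcal I(P)\le Ce^{-cT}.$$

The average slope is root-$N$ estimable if $T\ge C\log N$. If $T\le c\log N$, no estimator is root-$N$ consistent at both $P$ and all populations observationally equivalent to it.

## 4. Examples and special cases

### Example 1: Binary treatment

Let $X_t\in\{-1,1\}$. Then $G_{1,T}$ is the indicator that the treatment never changes. For a unit that first switches at date $\tau$, step 1 of Algorithm 1 returns $(Y_\tau-Y_1)/(X_\tau-X_1)$. This is the first-occurrence comparison of Chernozhukov et al. (2013), and $\kappa/4$ is a lower bound on the probability of switching. Algorithm 1 thus extends their comparison to regressors that never take the same value twice.

### Example 2: Heterogeneous autoregression

Let $Y_t=A+BY_{t-1}+U_t$, with $A$ bounded and $|B|\le\bar\rho<1$. Suppose that $\mathbb E[U_t^2\mid\mathcal F_t]$ is bounded above, that $\mathbb E[|U_t|\mid\mathcal F_t]$ is bounded away from zero, and that $Y_0$ and the $U_t$ have bounded eighth moments. The initial condition and the error variances may depend on $(A,B)$ in any way.

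Assumption 3 holds with $\ell=1$ and $S_t=1+Y_{t-1}^2$. For part (i), write $\Delta Y_t=\mu_t+U_t$ with $\mu_t$ measurable with respect to $\mathcal F_t$. Jensen's inequality gives $|\mu_t|\le\mathbb E[|\Delta Y_t|\mid\mathcal F_t]$, and hence

$$\mathbb E[|U_t|\mid\mathcal F_t]\le2\,\mathbb E[|\Delta Y_t|\mid\mathcal F_t].$$

Parts (ii) and (iii) follow from $\bar\rho<1$ and Minkowski's inequality. Average persistence is therefore root-$N$ estimable once $T\ge C\log N$.

This order cannot be improved. Take $A=Y_0=0$, let $B$ be equally likely to be $0$ or $1/2$, and let the $U_t$ be i.i.d. uniform on $\{-1,0,1\}$. The all-zero path occurs jointly with each value of $B$ with probability $3^{-T}/2$. Move half of this mass from $B=0$ to $B=1/2$.

The distribution of the data is unchanged. So is Assumption 1, because every error on that path is zero. The conditional moment bounds change by at most a factor of three. Yet $\beta_0$ rises by $3^{-T}/8$.

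### Example 3: Random walk regressor

Let $X_t$ be a simple random walk started at zero, with $b$ and the errors as in Theorem 1(ii). The vector $\Lambda=(-X_T,1)'/T$ satisfies $\|\Lambda\|_\infty\le1$ and $\mathbb E[Z_t'\Lambda\mid X^t]=0$. The dual formula (7) in the Appendix gives $\delta_T\ge1/T$, and so

$$\operatorname{diam}\mathcal I(P)\ge cT^{-3}.$$

Assumption 3(i) holds here. Overlap alone therefore does not deliver exponential decay for unbounded regressors. Some condition like mean reversion is needed.

### Example 4: Dispersion of the slopes

Under Assumptions 1 and 2, with $T\ge4$ even, apply Algorithm 1 with $m=1$ to each half of the panel. Call the results $\hat B^{I}$ and $\hat B^{II}$. Then

$$\mathbb E[\hat B^{I}\hat B^{II}]-\mathbb E[B^2]=\mathbb E\big[\hat B^{I}\,\mathbb E[\hat B^{II}-B\mid\mathcal F_{T/2+1}]\big]+\mathbb E\big[B\,\mathbb E[\hat B^{I}-B\mid\mathcal F_1]\big].$$

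By (9) in the Appendix, the right side is $O(\gamma^{T/2})$ and the product $\hat B^{I}\hat B^{II}$ has bounded variance. Hence $\mathbb V(B)$ is also root-$N$ estimable with $T$ of order $\log N$. No model for the error variances is required.

## 5. Conclusion

Feedback destroys point identification of the average slope. For mean-reverting regressors, however, the loss is exponentially small in the length of the panel. A bias of order $1/T$ is a property of the mean group estimator and can be avoided by applying a linear correction backwards in time.

Some questions remain. First, we have the exact exponent only for one bounded regressor. For vectors, our upper and lower bounds have different constants in the exponent. Second, the factor $T\bar z$ in Theorem 1 may be reducible, and the exact polynomial rate in Example 3 is unknown. Third, we have not treated time effects or nonlinear outcome models. Finally, the constants in Theorem 3 may be unfavorable for persistent regressors, and we offer no simulation evidence on small samples.

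## Appendix A. Proofs

### Proof of Theorem 1 (Identification bound)

**Step 1: Upper bound.** Let $P'$ satisfy Assumption 1 and have the same observed distribution as $P$. For bounded predictable weights, $\mathbb E'[w_tU_t]=0$. Therefore

$$\mathbb E'[\iota'b]-\mathbb E\Big[\sum_tw_tY_t\Big]=\mathbb E'\Big[\Big(\iota-\sum_tw_tZ_t\Big)'b\Big].$$

The second term on the left is the same for every $P'$. The right side is at most $\bar b\,\mathbb E\|\iota-\sum_tw_tZ_t\|_1$ in absolute value. Taking the infimum over weights proves (i).

**Step 2: Dual form of the imbalance.** The number $\delta_T$ is the $L^1$ distance from $\iota$ to a linear subspace. By the Hahn–Banach theorem, it is the largest value at $\iota$ of a functional of norm at most one that annihilates the subspace. That is,

$$\delta_T=\max\Big\{\mathbb E[\iota'\Lambda]:\ \Lambda=\Lambda(X^T),\ \|\Lambda\|_\infty\le1,\ \mathbb E[Z_t'\Lambda\mid X^t]=0\text{ for all }t\Big\}. \tag{7}$$

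This is analogous to the duality between hedging strategies and signed martingale measures (cf. Schweizer, 1996).

**Step 3: A perturbation that the data cannot detect.** Take the following ingredients:

- a distribution $Q$ for $X^T$ with bounded support;
- a function $\Lambda$ that is feasible in (7) under $Q$;
- a continuously differentiable density $\chi$ supported in $\mathcal B$;
- a continuously differentiable density $g$ on $\mathbb R$ with mean zero and $\int(1+|u|)|g'(u)|\,du<\infty$.

Let $\nu$ be the signed measure whose density with respect to $db\,Q(dx)\,dy$ is

$$h(b,x,y)=-\Lambda(x)'\nabla_b\Big\{\chi(b)\prod_tg(y_t-z_t'b)\Big\}.$$

Changing variables to $u_t=y_t-z_t'b$, which has unit Jacobian,

$$h=-\Lambda'\nabla\chi(b)\prod_tg(u_t)+\chi(b)\sum_s(z_s'\Lambda)\,g'(u_s)\prod_{t\ne s}g(u_t). \tag{8}$$

The measure $\nu$ has three properties.

(a) *Its marginal for $(X^T,Y^T)$ is zero.* For fixed $(x,y)$, $h$ is a directional derivative in $b$ of a compactly supported function. Hence $\int h\,db=0$.

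(b) *It satisfies $\int b\,d\nu=\mathbb E_Q[\Lambda]$.* Integration by parts gives $\int b\,h\,db=\Lambda(x)\int\chi\prod_tg\,db$. Now integrate over $y$ and then over $x$.

(c) *It satisfies $\int\phi\,u_t\,d\nu=0$ for every bounded $\phi(b,x^t,y^{t-1})$.* Such a $\phi$ is a function of $(b,x^t,u^{t-1})$. Multiply (8) by $u_t$ and integrate over $u_t,\dots,u_T$. Every term containing $g(u_t)$ vanishes, because $g$ has mean zero. Since $\int ug'(u)\,du=-1$, the remaining term is

$$-\chi(b)(z_t'\Lambda)\prod_{r<t}g(u_r).$$

Its conditional expectation given $x^t$ under $Q$ is zero, by the constraint in (7).

Suppose now that $|\nu|\le MP$ for some number $M$, and let $\varepsilon\in(0,1/2]$. Then $P_\pm=P\pm\varepsilon\nu/M$ are probability distributions, with likelihood ratios in $[1-\varepsilon,1+\varepsilon]$. They satisfy Assumption 1 by (c), and they have the same observed distribution as $P$ by (a). Taking $\varepsilon=1/2$ and using (b),

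$$\operatorname{diam}\mathcal I(P)\ge\mathbb E_Q[\iota'\Lambda]/M. \tag{$*$}$$

**Step 4: Size of the perturbation.** Let $Q$ be the distribution of $X^T$ under $P$, let $\Lambda$ attain (7), and let $g=f$. By (8) and $|f'|\le C_1f$,

$$|h|\le CT\bar z\,\mathbf 1\{b\in\mathcal B\}\prod_tf(u_t).$$

The density of $P$ with respect to $db\,Q(dx)\,du$ is at least $c_1\mathbf 1\{b\in\mathcal B\}\prod_tf(u_t)$. So $M=CT\bar z$ is admissible, and $(*)$ proves (ii). ∎

### Proof of Proposition 1 (Failure of identification)

Let $Q$ make the $X_t$ i.i.d. uniform on $\mathcal X$, with mean $e$ and variance $v$. Define a linear map $L(x)$ sending $d=(d_0,d_1')'$ to $d^+$ by

$$d_1^+=d_1-K^{-1}v^{-1}(x-e)(d_0+e'd_1),\qquad d_0^+=-x'd_1^+.$$

By construction $(1,x')L(x)=0$. Since $\mathbb E_Q[X'v^{-1}(X-e)]=K$, we also have $\mathbb E_Q[L(X)]=I$. Let $C_2$ bound the $\ell_\infty$ operator norm of $L(x)$ on $\mathcal X$, and put

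$$\Lambda=C_2^{-T}L(X_T)\cdots L(X_1)\,\iota.$$

Then $\|\Lambda\|_\infty\le1$ and $\mathbb E_Q[\Lambda\mid X^t]=C_2^{-T}L(X_t)\cdots L(X_1)\iota$, which is orthogonal to $Z_t$. So $\Lambda$ is feasible in (7) under $Q$, with $\mathbb E_Q[\iota'\Lambda]=C_2^{-T}$.

Apply Step 3 of the preceding proof with a smooth symmetric density $g$ supported in $[-u_0,u_0]$. By (8), $|\nu|$ is at most $e^{CT}$ times Lebesgue measure on $\mathcal B\times(\mathcal X\times[-u_0,u_0])^T$, and it vanishes elsewhere. Thus $|\nu|\le e^{CT}c_1^{-T}P$, and $(*)$ gives the result. ∎

### Proof of Theorem 2 (Minimax rate)

**Step 1: Bias and variance of Algorithm 1.** Each factor in the product of Lemma 2 lies in $[0,1]$ and has conditional mean at most $\gamma$. Hence

$$\mathbb E[G_{s,t}\mid\mathcal F_s]\le\tfrac43\gamma^{t-s},\qquad\mathbb E[G_{s,t}^2\mid\mathcal F_s]\le\tfrac{16}9\gamma^{t-s}.$$

Averaging (4) over $s\le m$ gives

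$$\hat B-B=-\bar GB+\sum_{t=1}^T(\pi_{t-1}-\pi_t)U_t,$$

where $\bar G=m^{-1}\sum_{s\le m}G_{s,T}$, $\pi_0=\pi_T=0$, and

$$\pi_t=\frac{\theta(X_t)}m\sum_{s\le\min(m,t)}G_{s,t}\qquad\text{for }1\le t<T.$$

Let $\|\cdot\|_2$ denote the $L^2$ norm conditional on $\mathcal F_1$. Since $|\theta|\le1/2$ on $[-1,1]$, Minkowski's inequality gives

$$\|\pi_t\|_2\le\frac2{3m}\sum_{s\le\min(m,t)}\gamma^{(t-s)/2}.$$

It follows that $\max_t\|\pi_t\|_2\le C/m$ and $\sum_t\|\pi_t\|_2\le C$. Therefore $\sum_t\|\pi_t\|_2^2\le C/m$. In the same way, $\|\bar G\|_2\le C/m$.

The terms $(\pi_{t-1}-\pi_t)U_t$ are martingale differences, so

$$\big|\mathbb E[\hat B-B\mid\mathcal F_1]\big|\le\tfrac43\gamma^{T-m},\qquad\mathbb E[(\hat B-B)^2\mid\mathcal F_1]\le C/m. \tag{9}$$

The same argument applies to any window of consecutive dates, conditionally on the information at its first date. By independence across units,

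$$\mathbb E(\hat\beta-\bar B)^2\le\frac C{Nm}+\frac{16}9\gamma^{2(T-m)}. \tag{10}$$

**Step 2: Upper bounds.** For $m=1$, the weights $w_t=\pi_{t-1}-\pi_t$ are bounded and predictable. They satisfy $\sum_tw_t=0$ and $\sum_tw_tX_t=1-G_{1,T}$. Thus $\delta_T\le\frac43\gamma^{T-1}$, and Theorem 1(i) gives the upper bound in (i).

The upper bound in (ii) follows from (10) with $m=1$ and $\mathbb E(\bar B-\beta_0)^2\le1/N$.

Condition (5) is equivalent to $a_N=N\gamma^{2T}\to0$. For large $N$, choose

$$m=\Big\lfloor\frac{\log(1/a_N)}{4\log(1/\gamma)}\Big\rfloor.$$

Then $m\le T/2$, $m\to\infty$ and $N\gamma^{2(T-m)}\le a_N^{1/2}$. Sufficiency in (iii) now follows from (10).

**Step 3: Two observationally equivalent populations.** Let $U_t=0$ and $A=B\in\{-1,1\}$, so that $Y_t=B(1+X_t)$. The regressor starts at $-1$, first moves to $1$ at a date $\tau\in\{2,\dots,T,\infty\}$, and alternates afterwards. Put $\alpha=1/(2-\gamma^{T-1})$. In both populations let

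$$\Pr(B=1,\tau=t)=\Pr(B=-1,\tau=t)=\alpha(1-\gamma)\gamma^{t-2},\qquad t=2,\dots,T.$$

The remaining probability is $\alpha\gamma^{T-1}$. Assign it to $\{B=1,\tau=\infty\}$ under $P_+$ and to $\{B=-1,\tau=\infty\}$ under $P_-$.

For the value of $B$ that receives this mass, the hazard of the first move is exactly $1-\gamma=\kappa/4$. For the other value it is larger. Every move has squared length $4$, so both populations belong to $\mathcal P_\kappa$.

Units with $\tau=\infty$ have $Y_t=0$ throughout, so the two observed distributions coincide. The average slopes are $\pm\alpha\gamma^{T-1}$, and $\alpha\ge1/2$. This proves the lower bound in (i).

**Step 4: Lower bounds on risk.** Any estimator has the same distribution under $P_+$ and $P_-$. Unless its second moment is infinite, its bias is therefore at least $\gamma^{T-1}/2$ in absolute value under one of them. Because $\mathbb E[\bar B]=\beta_0$, both $\mathbb E(\tilde\beta-\beta_0)^2$ and $\mathbb E(\tilde\beta-\bar B)^2$ are at least $\gamma^{2(T-1)}/4$ there. This proves necessity in (iii) and gives the term $\gamma^{2T}$ in (ii).

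For the term $1/N$, take $A=U_t=0$ and $B\in\{-1,1\}$, with $X_t$ alternating deterministically between $-1$ and $1$. The problem is then the estimation of a Bernoulli mean from $N$ draws, whose minimax risk is at least $c/N$. ∎

### Proof of Theorem 3 (Large sample properties)

Write $\mathbb E_t$ for expectation given $\mathcal F_t$, and let $\Pi_t=I-Z_tZ_t'/\|Z_t\|^2$. Note that $S_t\ge\|Z_t\|^2\ge1$.

**Step 1: A contraction.** We show that there are $\eta>0$ and $\varphi\in(0,1)$ with the following property. Put $V_t=1+\eta S_t$. For every $\mathcal F_t$-measurable vector $r$ with $r'Z_t=0$,

$$\mathbb E_t\big[\|\Pi_{t+\ell}r\|^2V_{t+\ell}\big]\le\varphi^2\|r\|^2V_t. \tag{11}$$

We may take $r=(r_0,r_1')'$ to have unit length. Then $\|\Pi_{t+\ell}r\|^2=1-d$, where $d=(r'Z_{t+\ell})^2/\|Z_{t+\ell}\|^2$.

From $r_0=-r_1'X_t$ we obtain $r'Z_{t+\ell}=r_1'(X_{t+\ell}-X_t)$ and $1\le\|r_1\|^2S_t$. The Cauchy–Schwarz inequality and Assumption 3 then give

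$$\mathbb E_t[d]\ge\frac{(\mathbb E_t|r'Z_{t+\ell}|)^2}{\mathbb E_t\|Z_{t+\ell}\|^2}\ge\frac{c_0^2}{S_t(S_t+C_0)}.$$

Since $(1-d)V_{t+\ell}\le1-d+\eta S_{t+\ell}$,

$$V_t-\mathbb E_t[(1-d)V_{t+\ell}]\ge\mathbb E_t[d]+\eta\{(1-\varrho)S_t-C_0\}.$$

Set $\bar S=2C_0/(1-\varrho)$ and $\eta=c_0^2/\{C_0\bar S(\bar S+C_0)\}$. If $S_t\le\bar S$, then $\mathbb E_t[d]\ge\eta C_0$. If $S_t>\bar S$, then $C_0\le(1-\varrho)S_t/2$. In either case the right side is at least

$$\frac{\eta(1-\varrho)}2S_t\ge\frac{\eta(1-\varrho)}{2(1+\eta)}V_t.$$

This proves (11).

**Step 2: The preliminary estimate.** Let $R_{s,j}=\Pi_{t_s}\cdots\Pi_{t_j}$, with $R_{s,s-1}=I$. For $j\ge s$, each row of $R_{s,j}$ is orthogonal to $Z_{t_j}$, so (11) can be iterated. Assumption 3(ii) also gives $\mathbb E_{t_1}[V_{t_s}]\le CS_{t_1}$. Together these imply

$$\mathbb E_{t_1}\|R_{s,j}\|^2\le CS_{t_1}\varphi^{2(j-s)},\qquad j\ge s-1. \tag{12}$$

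Unrolling step 1 of Algorithm 2,

$$\tilde b_s-b=-R_{s,J}\,b+\sum_{j=s}^JR_{s,j-1}\frac{Z_{t_j}}{\|Z_{t_j}\|^2}U_{t_j}.$$

Average over $s\le m=\lceil J/2\rceil$, and let $\omega_j$ be the resulting coefficient on $U_{t_j}$. It is predictable. By (12) and Minkowski's inequality,

$$(\mathbb E_{t_1}\|\omega_j\|^2)^{1/2}\le\frac{CS_{t_1}^{1/2}}m\sum_{s\le\min(m,j)}\varphi^{j-s}.$$

The largest of these bounds is at most $CS_{t_1}^{1/2}/m$, and their sum is at most $CS_{t_1}^{1/2}$. Hence $\sum_j\mathbb E_{t_1}\|\omega_j\|^2\le CS_{t_1}/m$.

By (12), the average of the $R_{s,J}$ has conditional $L^2$ norm at most $CS_{t_1}^{1/2}\varphi^{J-m}$. Since $J\ge n/\ell$ and $b$ is bounded,

$$\|\mathbb E_{t_1}[\tilde b-b]\|\le CS_{t_1}^{1/2}e^{-cn},\qquad\mathbb E_{t_1}\|\tilde b-b\|^2\le CS_{t_1}/n. \tag{13}$$

To bound $\delta_T$, use the same construction on the dates $t_j=1+(j-1)\ell$, $j\le J=\lceil T/\ell\rceil$. Give date $t_j$ the weight $\iota'R_{1,j-1}Z_{t_j}/\|Z_{t_j}\|^2$, and give all other dates weight zero. These weights are predictable and bounded by one. The remaining imbalance is $R_{1,J}'\iota$, so (12) yields $\delta_T\le Ce^{-cT}$.

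**Step 3: The doubly robust step.** Let $\bar\Sigma$ be the average of $Z_tZ_t'$ over the middle window, and put $D=I-\hat\Sigma^{-1}\bar\Sigma$. By Lemma 1,

$$\hat b-b=D(\tilde b-b)+\frac1{T-2n}\sum_{t=n+1}^{T-n}\hat\Sigma^{-1}Z_tU_t.$$

The second term is a martingale sum. It has mean zero and second moment at most $C/(T-2n)\le C/n$.

The matrix $D$ is $\mathcal F_{t_1}$-measurable, and $\mathbb E\|D\|^4\le C$ by Assumption 3(iii). From (13) and the Cauchy–Schwarz inequality,

$$\|\mathbb E[D(\tilde b-b)]\|\le Ce^{-cn},\qquad\mathbb E\|D(\tilde b-b)\|^2\le\frac Cn\big(\mathbb E\|D\|^4\big)^{1/2}. \tag{14}$$

Averaging across independent units proves (i).

**Step 4: The expansion.** Raising eigenvalues to $\lambda_0$ is the Frobenius projection onto a closed convex set that contains $\Sigma$. Assumption 4 therefore gives $\mathbb E\|\hat\Sigma-\Sigma\|^4\le Cn^{-2}$. Since $D=\hat\Sigma^{-1}(\hat\Sigma-\bar\Sigma)$, it also gives $\mathbb E\|D\|^4\le Cn^{-2}$. The second bound in (14) improves to $C/n^2$.

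Define $\xi=\hat b-b-T^{-1}\sum_t\Sigma^{-1}Z_tU_t$. It equals $D(\tilde b-b)$ plus a martingale sum $\sum_t\Gamma_tZ_tU_t$. In the two outer windows $\Gamma_t=-\Sigma^{-1}/T$. In the middle window

$$\Gamma_t=\frac{\hat\Sigma^{-1}-\Sigma^{-1}}{T-2n}+\frac{2n\,\Sigma^{-1}}{T(T-2n)}.$$

Both inverses are bounded, so the Cauchy–Schwarz inequality gives $\mathbb E[\|\hat\Sigma^{-1}-\Sigma^{-1}\|^2\|Z_t\|^2]\le C/n$. Consequently

$$\mathbb E\|\xi\|^2\le C\Big(\frac1{n^2}+\frac1{nT}+\frac n{T^2}\Big),\qquad\|\mathbb E[\xi]\|\le Ce^{-cn}.$$

By independence across units,

$$NT\,\mathbb E\Big\|\frac1N\sum_i\xi_i\Big\|^2\le C\Big(\frac T{n^2}+\frac1n+\frac nT+NTe^{-2cn}\Big).$$

The right side tends to zero under the stated conditions on $n$. The slope rows of $\Sigma^{-1}Z_t$ are $v^{-1}(X_t-e)$, which gives (6). ∎
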